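\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}

\newcommand{\tham}{\tau_{{\tt HAM}}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\eps}{\epsilon}

\title{Tighter Bounds for Hamilton Cycles\\ in the Semi-random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random graph process, a player is shown a uniformly random vertex of an initially empty graph on $n$ vertices, and she joins it to a vertex of her choice. She wants the graph to have a prescribed property, with high probability, as early as possible.

We give a strategy that builds a Hamilton cycle in $1.63\,n$ rounds, and we show that $1.315\,n$ rounds do not suffice, even for a 2-factor. The best constants known before were $1.81696$ and $1.26575$. Both results are unconditional, and the only numerical work in the proofs is the evaluation of elementary functions at a few points.
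\end{abstract}

\section{Introduction}

The \textbf{semi-random graph process} of Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{process} is the following game for one player. Let $G_0$ be the empty graph on $[n]=\{1,\ldots,n\}$. In step $t\ge 1$, a vertex $u_t$, called the \textbf{square}, is drawn uniformly from $[n]$, independently of the past. The player answers with a vertex $v_t$, called the \textbf{circle}, and the multigraph $G_t$ is $G_{t-1}$ together with the edge $u_tv_t$.

A \textbf{strategy} is a rule, possibly randomized, for choosing $v_t$ from $u_t$ and the history of the game. For an increasing graph property $\mathcal A$ and $0<\rho<1$, let $\tau_\rho(\mathcal A,n)$ be the least $t$ such that some strategy achieves $\pr(G_t\in\mathcal A)\ge\rho$, and put
\[
\tau_{\mathcal A}=\lim_{\rho\to1-}\ \limsup_{n\to\infty}\frac{\tau_\rho(\mathcal A,n)}{n}.
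\]

\medskip

Our subject is the property ${\tt HAM}$ of containing a Hamilton cycle. The first bounds were $\ln2+\ln(1+\ln2)\le\tham\le3$, from~\cite{process}. Gao, Kami\'nski, MacRury and Pra\l{}at~\cite{GKMP} showed that the lower bound is not tight, and they proved $\tham<2.61135$ under a hypothesis that they supported numerically. Gao, MacRury and Pra\l{}at~\cite{adaptive} then obtained $1.26575\le\tham\le2.01678$, and Frieze and Sorkin~\cite{FS} lowered the upper bound to $1.85$. These two papers were combined and refined in~\cite{FGMPS}, which contains the best bounds to date:
\[
1.26575\le\tham\le1.81696.
\]
MacRury and Surya~\cite{sharp} proved that $\tham\, n$ is a sharp threshold.

We improve both bounds, which shortens the gap between them from more than $0.55$ to $0.315$. We do not determine $\tham$, and its exact value remains open.

\medskip

Our results are the following two theorems, proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

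\begin{thm}\label{thm:upper}
There is a strategy that builds a Hamilton cycle within $1.63\,n$ steps with probability tending to $1$. In particular,
\[
\tham\le1.63.
\]
\end{thm}

\begin{thm}\label{thm:lower}
For all large $n$ and every strategy, the probability that $G_{\lfloor1.315n\rfloor}$ has a 2-factor is at most $0.9996$. In particular,
\[
\tham\ge1.315.
\]
\end{thm}

Theorem~\ref{thm:lower} also applies to triangle factors, for which Parczyk and Schinzel~\cite{triangle} recently raised the problem of improving the lower bound $1.26575$.

Asymptotic notation refers to $n\to\infty$, and \textbf{a.a.s.}\ (\textbf{asymptotically almost surely}) means with probability $1-o(1)$. A \textbf{2-matching} is a spanning simple subgraph of maximum degree at most 2. We write $\pi_j(s)$ for the probability that a Poisson variable of mean $s$ is at least $j$. Thus $\pi_0=1$, while $\pi_j(0)=0$ and $\pi_j'+\pi_j=\pi_{j-1}$ for $j\ge1$.

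\section{Upper Bound}\label{sec:upper}

As in~\cite{GKMP}, and earlier in the work of Bohman and Frieze~\cite{3out}, we first construct a 2-matching with $o(n)$ components and then turn it into a Hamilton cycle.

To motivate the strategy, suppose that the player grows a 2-matching $F$ greedily. She gains an edge only when the square has degree less than 2 in $F$, so her progress soon becomes slow. A square $u$ of degree 2 is still of some use. If she joins it to a vertex $v$ of degree less than 2, then she may later trade an edge $uw$ of $F$ for $uv$, so a future square at $w$ also yields an edge. This device, and the idea of spreading such spare edges evenly, are due to Gao, MacRury and Pra\l{}at~\cite{matching,adaptive}. They are also used in~\cite{FS,FGMPS}.

Our strategy departs from those of~\cite{adaptive,FS,FGMPS} in three ways. First, it grows an arbitrary 2-matching instead of one long path, so it can imitate the minimum degree strategy of~\cite{process} for most of the game. Second, spare edges are not required to be far apart, and we control their overlaps instead. Third, towards the end of the game the circles are drawn from a distribution under which all deficient vertices are repaired at the same rate. This reduces the analysis of that part to one scalar inequality.

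The strategy is defined in Subsection~\ref{sec:strategy}. Subsection~\ref{sec:overview} reduces Theorem~\ref{thm:upper} to two lemmas. The first of them is proved in Subsections~\ref{sec:notation}--\ref{sec:endgame}, and the second in Subsection~\ref{sec:finish}.

\subsection{The Strategy}\label{sec:strategy}

Fix $0<\eps<1/10$ and let $L=\lceil1/\eps\rceil$. The player \textbf{passes} in a step if she adds an arbitrary edge and never uses it. Let $H$ be the graph formed by the edges added in all other steps so far. She maintains a 2-matching $F\subseteq H$, initially without edges.

Every vertex $w$ carries $2-\deg_F(w)$ \textbf{tokens}. Some edges of $H$ outside $F$ are \textbf{stubs}. A stub belongs to one token, and it joins the vertex carrying that token to a vertex of degree 2 in $F$, its \textbf{centre}. A token without stubs is \textbf{bare}. The following property will always hold.
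\begin{itemize}
\item[({\tt I})] Distinct stubs have distinct centres, and no two centres are adjacent in $F$.
\end{itemize}
Each token puts one \textbf{mark} on the vertex that carries it and, for each of its stubs, one mark on each of the two $F$-neighbours of the centre. Hence
\begin{equation}\label{eq:marks}
\#\{\text{marks on }w\}=2-\#\{F\text{-neighbours of $w$ that are not centres}\}.
\end{equation}
A vertex is \textbf{live} if it has a mark. By ({\tt I}), no centre is live. A vertex that is neither live nor a centre is \textbf{free}. A \textbf{lone edge} is an edge of $F$ both of whose ends carry a bare token.

Before she sees the square $u_t$, the player nominates two tokens, possibly equal, called the \textbf{receiver} and the \textbf{partner}. She then applies the first of the following rules that fits.
\begin{enumerate}
\item If $u_t$ is a centre, or is within distance $L$ in $H$ of a vertex carrying a nominated token, she passes.
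\item If $u_t$ is free, then $v_t$ is the vertex carrying the receiver. The edge $u_tv_t$ becomes a stub of the receiver, with centre $u_t$.
\item If $u_t$ is live, she \textbf{augments}. She selects a token that marks $u_t$: a bare one if possible, and otherwise a uniformly random one. If this token marks $u_t$ through a stub $uv$ with centre $u$, she replaces $uu_t$ by $uv$ in $F$. Then she takes $v_t$ to be the vertex carrying the partner and adds $u_tv_t$ to $F$. The selected token and the partner are removed, and their stubs cease to be stubs.
\end{enumerate}

\begin{observation}\label{obs}
These rules keep $F$ a 2-matching and preserve {\rm({\tt I})}. Moreover:
\begin{enumerate}
\item[(a)] $H$ is simple and has no cycle of length at most $L$;
\item[(b)] a token with $j$ stubs marks $2j+1$ distinct vertices;
\item[(c)] an augmentation erases the marks of the two removed tokens and changes no other mark, and these two tokens mark disjoint sets.
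\end{enumerate}
\end{observation}

\begin{proof}
A free vertex has degree 2 in $F$ and is not adjacent in $F$ to a centre, so rule~2 preserves ({\tt I}). An augmentation raises the degree only at the two vertices that lose a token. It neither adds nor deletes an edge of $F$ at the centre of a surviving stub. Rule~1 gives (a). Since all marks of a token lie within distance 2 of its vertex, (b) follows from (a), and the disjointness in (c) follows from rule~1.
\end{proof}

It remains to say how the tokens are nominated. There are four phases, and the player stops altogether as soon as at most $\eps n$ tokens remain.

\medskip\noindent\emph{Phase 1} lasts while some vertex carries two bare tokens. One token on such a vertex is both the receiver and the partner.

\medskip\noindent\emph{Phase 2} lasts while there is a bare token. The receiver is a bare token, preferably on a vertex that has one mark and is not in a lone edge; failing that, in a lone edge; and failing that, on a vertex with two marks. The partner is a bare token on a vertex with two marks if there is one, and otherwise it is the receiver.

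\medskip

After Phase 2, every token has exactly one stub. To describe the last two phases, let $\delta n$, $yn$, $\ell n$ and $bn$ be the current numbers of tokens, stubs, live vertices and vertices with two marks. Put $r=2\ell/\delta$. For a token $i$, let $h_i$ be the number of vertices that it marks, where a vertex with two marks counts $1/2$. Then $\sum_ih_i=\ell n$, so the numbers
\begin{equation}\label{eq:partner}
\frac{r-h_i}{\ell n}
\end{equation}
add up to 1.

\medskip\noindent\emph{Phase 3} lasts while $b>0.499\,\delta$, and it may be empty. The partner is token $i$ with probability~\eqref{eq:partner}. There is no receiver, and the player passes when the square is free.

\medskip\noindent\emph{Phase 4} is the rest of the game. The receiver is a token with the fewest stubs. The partner is drawn according to~\eqref{eq:partner} if $b\le\delta/2$, and is arbitrary otherwise.

\medskip

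The numbers~\eqref{eq:partner} are non-negative whenever they are used. In Phase 3 we have $\ell\ge3\delta/2$, so $r\ge3\ge h_i$. In Phase 4, the numbers of stubs of any two tokens differ by at most one, so $h_i\le2\lceil k\rceil+1$, where $k=y/\delta\ge1$. Counting marks gives $\ell=\delta+2y-b$. Hence $b\le\delta/2$ implies $r\ge4k+1\ge2\lceil k\rceil+1$.

\subsection{Overview of the Proof}\label{sec:overview}

Throughout this section, let $T=1.6295$. Most of the work goes into the first lemma.

\begin{lemma}\label{lem:matching}
For every fixed $0<\eps<1/10$, a.a.s.\ the strategy stops within $Tn$ steps.
\end{lemma}

\begin{lemma}\label{lem:finish}
Given a 2-matching with $o(n)$ components, the player can a.a.s.\ build a Hamilton cycle in $o(n)$ further steps.
\end{lemma}

When the strategy stops, $F$ consists of at most $\eps n/2$ paths and, by Observation~\ref{obs}(a), at most $\eps n$ cycles. Letting $\eps$ tend to 0 sufficiently slowly, we a.a.s.\ obtain a 2-matching with $o(n)$ components within $Tn$ steps. Thus the two lemmas imply Theorem~\ref{thm:upper}.

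For Lemma~\ref{lem:matching} we use a one-sided form of the differential equation method~\cite{DE}. The quantities that we track do not satisfy a closed system of equations, because their evolution depends on how the marks are arranged along $F$. They do satisfy differential inequalities that are valid for every arrangement. We deduce from these that Phase 1 ends by step $0.706n$, that Phase 2 ends by step $1.2776n$, and that another $0.3516n$ steps suffice for the last two phases, all up to $o(n)$.

\subsection{Notation and the Scaling Limit}\label{sec:notation}

We track the following counts, each divided by $n$:
\begin{center}
\begin{tabular}{ll}
$\delta$, $y$ & tokens; stubs (equivalently, centres);\\
$\ell$, $c$ & live vertices; free vertices;\\
$x$, $z$ & vertices with at least one bare token; with two bare tokens;\\
$p$ & vertices with two marks, exactly one of them from a bare token;\\
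$b$ & vertices with two marks, neither of them from a bare token;\\
$a$ & vertices in lone edges.
\end{tabular}
\end{center}
This agrees with the notation for Phases 3 and 4. Put $q=p+b$. We always have $c=1-\ell-y$. In the first two phases, $yn$ tokens have one stub and the others are bare. Counting the marks of the former gives
\begin{equation}\label{eq:count}
\ell-x=3y-q.
\end{equation}

No token ever has more than $1/\eps+2$ stubs, so each count changes by $O(1)$ in a step. Call an outcome of the first $Tn$ steps \textbf{typical} if no vertex is the square more than $\ln n$ times and, at all times, the total change of each count is within $n^{2/3}$ of the sum of its conditional expected increments. By a union bound and Azuma's inequality, the outcome is a.a.s.\ typical. Along a typical outcome $H$ has maximum degree $O(\ln n)$, so in each step the distance condition in rule~1 applies with conditional probability $O((\ln n)^L/n)=o(1)$.

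Suppose that Lemma~\ref{lem:matching} is false. Then for infinitely many $n$ we can fix a typical outcome in which the strategy does not stop within $Tn$ steps. Regard the variables above as functions of $s=t/n\in[0,T]$, interpolated linearly. They are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, there is a subsequence along which they converge uniformly and the scaled ends of Phases 1, 2 and 3, truncated at $T$, converge to some $s_1\le s_2\le s_3$. We use the same letters for the limits. They are non-negative Lipschitz functions, $\delta\ge\eps$ on $[0,T]$, and
\[
x(0)=z(0)=1,\qquad y(0)=p(0)=b(0)=a(0)=0.
\]
We will show that such a limit cannot exist.

\subsection{The Differential Inequalities}

\begin{lemma}\label{lem:drift}
The limit functions satisfy the following almost everywhere.
\begin{enumerate}
\item[(a)] On $(0,s_1)$,
\begin{align*}
z'&=-1-z+y,& x'&=z-x,& y'&\le1-x-y,\\
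a'&\ge2z-2a,& b'&\le3y-b,& q'&\le1-z-a-2q.
\end{align*}
\item[(b)] On $(s_1,s_2)$, we have $x'=-(1+x-y)$ and $y'=1-x-7y+2q$. Moreover,
\begin{align}
a'&\ge-2a&&\text{where }x>p+a,\label{eq:a}\\
q'&\le-2q-a&&\text{where }p>0,\label{eq:q}\\
b'&\le3y-5b&&\text{where }x>p.\label{eq:b}
\end{align}
\item[(c)] On $(s_2,s_3)$, we have $y=\delta$, $\delta'=-r\delta$ and $b'=-2rb$.
\item[(d)] On $(s_3,T)$, where $b<\delta/2$, we have $\delta'=-r\delta$, $y'=c-ry$ and $b'\le\ell-2rb$.
\end{enumerate}
\end{lemma}

\begin{proof}
All side conditions are strict inequalities. If one of them holds for the limit at time $s$, then for large $n$ it holds for the process throughout a fixed neighbourhood of $s$. By typicality, it is therefore enough to prove each relation, up to $o(1)$, for the conditional expected change of the corresponding count in one step. Passes caused by the distance condition may be ignored.

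We use the following consequence of~\eqref{eq:marks}. A vertex with one mark has exactly one $F$-neighbour that is not a centre, and it gains a second mark only if this neighbour is free and is the square. Hence:
\begin{itemize}
\item[($*$)] A vertex with one mark gains a second one with probability at most $1/n$, and with probability 0 if it lies in a lone edge.
\end{itemize}

\emph{Part (a)}: With probability $1-y$ the square is not a centre. The nominated token is then removed or gets a stub, and its vertex keeps one bare token. In addition, a square that carries bare tokens loses one of them. This gives $z'$ and $x'$. A stub is created with probability $c\le1-x-y$. A square with two bare tokens creates a lone edge, and a lone edge is destroyed only by a square at one of its ends. This gives the bound on $a'$.

A square counted by $b$ or $q$ loses a mark. By ($*$), the expected number of new vertices counted by $b$ is at most $3y$. There are $(\ell-z-q)n$ vertices with one mark, so the expected number of new vertices counted by $q$ is at most $c+(\ell-z-q-a)$, where $c$ accounts for the vertex of the receiver. As $c+\ell\le1$, the last two bounds follow.

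\medskip

\emph{Part (b)}: Now $z=0$. A nominated token is removed or gets a stub with probability $1-y$, and the square loses a bare token with probability $x$. A stub is created with probability $c$ and is lost with probability $\ell-x$. With~\eqref{eq:count}, this gives $x'$ and $y'$.

If $x>p+a$, then no nominated token lies in a lone edge, which gives~\eqref{eq:a}. If $p>0$, then every augmentation erases a mark from the vertex of the partner, which is counted by $q$. Giving a stub to the receiver does not change whether its vertex is counted by $q$. Hence ($*$) yields $q'\le(\ell-q-a)-q-\ell$, which is~\eqref{eq:q}.

Suppose that $x>p$. Then the receiver is on a vertex with one mark. So a vertex can become counted by $b$ only if it is one of the $(3y-p-2b)n$ vertices whose only mark comes from a token with a stub. Consider a token $i$ with a stub, and say that it marks $b_i$ vertices counted by $b$ and $p_i$ vertices counted by $p$. It is removed with probability $(3-p_i-b_i/2)/n$, and then $bn$ drops by $b_i$. Since $b_i+p_i\le3$, checking $b_i=0,1,2,3$ shows that
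\[
b_i(3-p_i-b_i/2)\ge\tfrac32b_i-p_i.
\]
Also $\sum_ib_i=2bn$ and $\sum_ip_i=pn$. Thus $b'\le(3y-p-2b)-(3b-p)$, which is~\eqref{eq:b}.

\medskip

\emph{Parts (c) and (d)}: Token $i$ is selected at the square with probability $h_i/n$. By~\eqref{eq:partner}, it is the partner in an augmentation with probability $(r-h_i)/n$. So every token is removed with the same probability $r/n$. A stub disappears with its token. A vertex with two marks loses one when either of two tokens is removed, and these events are disjoint by Observation~\ref{obs}(c). In Phase 3 no stub is created. In Phase 4 a stub is created with probability $c$, and by ($*$) the expected number of vertices that gain a second mark is at most $\ell$.
\end{proof}

\subsection{The First Two Phases}

\begin{claim}\label{claim:one}
We have $\ln2\le s_1\le0.706$. At time $s_1$,
\[
0.684\le x\le0.686+(0.706-s_1)<0.7,
\]
and $y\le0.07$, $b\le0.036$, $q\le0.151$, $a\ge0.243$.
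\end{claim}

\begin{proof}
We integrate the linear inequalities of Lemma~\ref{lem:drift}(a) one after another, starting from $y\ge0$. On $[0,s_1]$ this gives
\begin{align*}
z&\ge1-2\pi_1,& x&\ge1-2\pi_2,& y&\le2\pi_3,\\
z&\le1-2\pi_1+2\pi_4,& x&\le1-2\pi_2+2\pi_5,& b&\le6\pi_4,
\end{align*}
and then
\[
a\ge4e^{-s}-1-3e^{-2s},\qquad q\le\tfrac32-6e^{-s}+\left(3s+\tfrac92\right)e^{-2s}.
\]
At $s=0.706$ we have, to five decimal places,
\[
(\pi_1,\ldots,\pi_5)=(0.50639,\ 0.15789,\ 0.03488,\ 0.00593,\ 0.00082).
\]
The upper bound on $z$ is negative there, so $s_1<0.706$. Hence $z(s_1)=0$, and the lower bound on $z$ gives $s_1\ge\ln2$.

On $[\ln2,0.706]$, the upper bounds on $y,b,q$ increase and the lower bounds on $x,a$ decrease, so it suffices to evaluate them at $0.706$. The values for $a$ and $q$ are $0.2434\ldots$ and $0.1508\ldots$. Finally, the upper bound on $x$ is less than $0.686$ at $0.706$, and its derivative is at least $-2se^{-s}>-1$.
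\end{proof}

In Phase 2 the function $x$ is strictly decreasing, and we use it as a clock.

\begin{claim}\label{claim:two}
We have $s_2\le1.2776$. At time $s_2$, $\ 1/9\le\delta=y\le0.145$ and $b\le0.074$.
\end{claim}

\begin{proof}
Let $Y$ and $B$ be the decreasing, piecewise linear functions on $[0,0.7]$ that interpolate the values in the table below. Put
\[
W(x)=0.026(1+x)^2+\frac{x^2}{6},\qquad Q=\max\{B,W\},\qquad V(x)=1+x-Y(x).
\]
The function $W$ is increasing and satisfies
\begin{equation}\label{eq:W}
(1+x)W'=2W+x/3.
\end{equation}
Since $W(0.28)<0.056$ and $W(0.684)>0.151$, there is a point $x^*\in(0.28,0.684)$ such that $Q=B$ on $[0,x^*]$ and $Q=W>B$ on $(x^*,0.7]$. Also $W(x)<x/2$ on $[x^*,0.7]$.

\begin{center}
\begin{tabular}{c|ccc|cc|cc}
$x$&$Y$&$B$&$V$&$1-x-7Y+2Q$&$|Y'|V$&$3Y-5B$&$|B'|V$\\\hline
$0$&$0.145$&$0.074$&$0.855$&$0.133$&$>0.134$&$0.065$&$>0.0657$\\
$0.13$&$0.1245$&$0.064$&$1.0055$&$0.1265$&$>0.130$&$0.0535$&$>0.0536$\\
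$0.28$&$0.105$&$0.056$&$1.175$&$0.097$&$>0.0979$&$0.035$&$>0.055$\\
$0.7$&$0.07$&$0.036$&$1.63$&$<0.124$&$>0.135$&$0.03$&$>0.077$
\end{tabular}
\end{center}
In the two middle rows, the bounds hold for both one-sided derivatives. It follows that
\begin{equation}\label{eq:barrier}
1-x-7Y+2Q\le|Y'|V\qquad\text{and}\qquad3Y-5B\le|B'|V
\end{equation}
on each of the three intervals, because there the left sides are convex and the right sides are linear.

\medskip

We first show that, as long as $x>x^*$,
\begin{equation}\label{eq:region}
y\le Y(x),\qquad b\le B(x),\qquad q\le W(x),\qquad a\ge x/3.
\end{equation}
Let $\phi(s)$ be the maximum of $0$, $y-Y(x)$, $b-B(x)$, $q-W(x)$ and $x/3-a$. By Claim~\ref{claim:one}, $\phi(s_1)=0$. By Gr\"onwall's inequality, it suffices to show that $\phi'\le C\phi$, for a constant $C$, at almost every time with $0<\phi<0.01$. We apply Lemma~\ref{lem:drift}(b) to a difference that attains the maximum.
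\begin{itemize}
\item If $\phi=y-Y(x)$, then $\phi'=1-x-7y+2q-|Y'|(1+x-y)\le C\phi$, by~\eqref{eq:barrier} and $q\le Q+\phi$.
\item If $\phi=b-B(x)$, then~\eqref{eq:b} applies because $p\le W+\phi<x$. By~\eqref{eq:barrier} and $y\le Y+\phi$, we get $\phi'\le3y-5b-|B'|(1+x-y)\le C\phi$.
\item If $\phi=q-W(x)$, then $p=q-b\ge W-B>0$. By~\eqref{eq:q}, \eqref{eq:W} and $a\ge x/3-\phi$, we get $\phi'\le-2q-a+(1+x)W'\le0$.
\item If $\phi=x/3-a$, then $p+a\le W+x/3<x$. By~\eqref{eq:a}, $\phi'\le(x+y-1)/3<0$.
\end{itemize}
This proves~\eqref{eq:region}.

Next we show that $y\le Y(x)$ and $q\le B(x)$ for the rest of the phase. Both hold when $x=x^*$. We repeat the argument with $\phi=\max\{0,y-Y(x),q-B(x)\}$. The case $\phi=y-Y(x)$ is unchanged, so let $\phi=q-B(x)$. If $p>0$, then $\phi'\le q'\le0$ by~\eqref{eq:q}. At almost every time with $p=0$ we have $p'=0$ and $x>0$. Then~\eqref{eq:b} gives $q'=b'\le3y-5q$, and $\phi'\le C\phi$ follows as in the second case above.

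\medskip

Therefore $x'\le-V(x)$ throughout the phase. Since $V\ge1$ on $[0.686,0.7]$, Claim~\ref{claim:one} gives
\begin{align*}
s_2&\le s_1+\int_0^{x(s_1)}\frac{dx}{V(x)}\le0.706+\int_0^{0.686}\frac{dx}{V(x)}\\
&\le0.706+\frac{0.13}{0.1505}\ln\frac{1.0055}{0.855}+\frac{0.15}{0.1695}\ln\frac{1.175}{1.0055}+\frac{12}{13}\ln\frac{1.6149}{1.175}\\
&\le0.706+0.1401+0.1379+0.2936=1.2776.
\end{align*}
In particular $s_2<T$, so $x(s_2)=0$. At that time $\delta=y\le Y(0)$ and $b\le B(0)$.

Finally, the function $1/9-x/6-y$ is negative at $s_1$. Where it is non-negative, its derivative is at most $(1+x)/6-(1-x-7y)\le-1/18$. So it never becomes positive, and $y(s_2)\ge1/9$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:matching}}\label{sec:endgame}

On $[s_2,T]$, define
\[
\beta=\frac b\delta,\qquad K=1+\frac y\delta,\qquad\psi=\left(\frac{4K}{\delta}\right)^{1/3}.
\]
Since $\ell=\delta+2y-b$, we have $r=4K-2-2\beta$. We will show that $\psi$ blows up before time $T$.

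\begin{claim}\label{claim:three}
Let $\theta=s_3-s_2$. Then $\theta\le0.062$, $\beta(s_3)\le0.499$ and $\psi(s_3)\ge3.778\,e^{3\theta}$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:two}, $\beta(s_2)\le0.666$. On $[s_2,s_3]$ we have $K=2$ and, by Lemma~\ref{lem:drift}(c), $\beta'=-r\beta$. Hence $r=6-2\beta\ge4.66$. As $\beta\ge0.499$ on $(s_2,s_3)$, we get $\theta\le\ln(0.666/0.499)/4.66<0.062$. Thus $s_3<T$ and $\beta(s_3)\le0.499$, with equality if $\theta>0$.

If $\theta>0$, then $b'=-2rb\le-9b$ gives
\[
\delta(s_3)=\frac{b(s_3)}{0.499}\le0.1483\,e^{-9\theta}.
\]
The same bound on $\delta(s_3)$ holds for $\theta=0$, by Claim~\ref{claim:two}. It remains to note that $8/0.1483>3.778^3$.
\end{proof}

\begin{claim}\label{claim:four}
Almost everywhere on $(s_3,T)$, we have $\psi'\ge(\psi-1)^2+9/16$.
\end{claim}

\begin{proof}
While $\beta<1/2$, Lemma~\ref{lem:drift}(d) gives $\beta'\le r(1/2-\beta)$. Since $r\le2/\eps$ and $\beta(s_3)<1/2$, it follows that $\beta<1/2$ on all of $[s_3,T]$. The same lemma now gives
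\[
K'=\frac c\delta=\frac1\delta-3K+2+\beta.
\]
In particular $K'\ge0$. As $\delta$ decreases, $\psi\ge3.778$ throughout. Using $1/\delta=\psi^3/(4K)$, and then $\beta<1/2$ and $K\ge2$, we obtain
\[
\frac{3\psi'}{\psi}=r+\frac{K'}K=4K+\frac{\psi^3}{4K^2}+\frac{2+\beta}{K}-5-2\beta\ge4K+\frac{\psi^3}{4K^2}+\frac5{2K}-6.
\]
Write $K=\sigma\psi/2$. We have
\[
2\sigma+\frac1{\sigma^2}=3+\frac{(\sigma-1)^2(2\sigma+1)}{\sigma^2}\ge3+\frac{2(\sigma-1)^2}{\sigma}.
\]
Together with $2\psi^2\ge28$, this gives
\[
\frac{3\psi'}\psi\ge3\psi-6+\frac{28(\sigma-1)^2+5}{\sigma\psi}\ge3\psi-6+\frac{75}{16\psi}.
\]
The last step holds because the quadratic $28(\sigma-1)^2+5-75\sigma/16$ has negative discriminant. Multiplying by $\psi/3$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
For $\xi>1$, let
\[
\Gamma(\xi)=\int_\xi^\infty\frac{d\eta}{(\eta-1)^2+9/16}=\frac43\arctan\frac{3}{4(\xi-1)}.
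\]
By Claim~\ref{claim:four}, the positive function $\Gamma(\psi(s))$ decreases at rate at least 1 on $[s_3,T]$. With Claim~\ref{claim:three}, this yields
\[
T\le s_2+\theta+\Gamma\big(3.778\,e^{3\theta}\big).
\]
For $0\le\theta\le0.062$, the number $\xi=3.778\,e^{3\theta}$ lies in $[3.778,4.6]$, where $(\xi-1)^2+9/16<3\xi$. So the right side is decreasing in $\theta$, and
\[
T\le s_2+\Gamma(3.778)\le1.2776+0.3516=1.6292.
\]
This contradicts $T=1.6295$. Hence the limit of Subsection~\ref{sec:notation} does not exist, and the lemma holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finish}}\label{sec:finish}

We use the clean-up algorithm of Gao, MacRury and Pra\l{}at.

\begin{lemma}[{\cite[Lemma~2.5]{adaptive}}]\label{lem:cleanup}
Let $0<\eta=\eta(n)<1/1000$. Given a path on $(1-\eta)n$ vertices, the player can a.a.s.\ build a Hamilton cycle in $O(\sqrt\eta\,n+n^{3/4}\ln^2n)$ steps.
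\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Let the 2-matching have $\gamma n$ components, where $\gamma=o(1)$. Delete an edge from each cycle. Call one of the resulting paths $P$, and put the others in a pool. When the square lands on a path $P'$ of the pool, the player joins it to an end of $P$. She extends $P$ through the square to the farther end of $P'$, and leaves the rest of $P'$ in the pool. In all other steps she passes.

Such a move absorbs at least half of the vertices of $P'$, and the pool never holds more than $\gamma n$ paths. Let $R$ be the number of vertices in the pool. By the Cauchy--Schwarz inequality, the expected decrease of $R$ in one step is at least
\[
\sum_{P'}\frac{|V(P')|^2}{2n}\ge\frac{R^2}{2\gamma n^2}.
\]
This is at least $1/(2\sqrt\gamma)$ while $R>\gamma^{1/4}n$. Hence the expected number of steps until $R\le\gamma^{1/4}n$ is at most $2\sqrt\gamma\,n$. By Markov's inequality, a.a.s.\ $P$ has $n-o(n)$ vertices after $o(n)$ steps, and Lemma~\ref{lem:cleanup} completes the proof.
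\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section, let $T=1.315$ and $N=\lfloor Tn\rfloor$. Fix any strategy; all error terms below are uniform over strategies. Loops are of no use, so we may assume that $v_t\ne u_t$ for every $t$. Let $\kappa$ be the largest number of edges in a 2-matching of $G_N$, and let $S(w)$ be the number of steps $t\le N$ with $u_t=w$.

A 2-matching contains at most two edges with any given square, so $\kappa\le\sum_w\min\{S(w),2\}$. Further edges are wasted when a circle is placed on a vertex that later receives two squares. These observations underlie the bound $1.26575$ of~\cite{adaptive,FGMPS}. We account for more of the waste by exhibiting a single set of vertices that meets many edges. The resulting estimate is an analogue, for 2-matchings, of the lower bound for perfect matchings in~\cite{matching}.

Call a step $i$ \textbf{light} if $S(u_i)\le2$, and \textbf{spoiled} if $v_i$ is the square in at least two of the steps $i+1,\ldots,N$. Let $I$ be the set of steps that are both light and spoiled. For $i<j$, let $A_{ij}$ be the event that $i$ is light and $v_i$ is the square in exactly two of the steps $i+1,\ldots,N$, one of which is $j$. Let $J$ be the number of pairs $i<j$ such that $A_{ij}$ holds and $j$ is spoiled.

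\begin{claim}\label{claim:cover}
$\kappa\le\sum_w\min\{S(w),2\}-|I|+J$.
\end{claim}

\begin{proof}
Let $U=\{w:S(w)\ge3\}\cup\{v_i:i\in I\}$. Then $S\ge2$ on $U$, and $S\le2$ outside $U$. At most $2|U|$ edges of a 2-matching meet $U$, so
\begin{align*}
\kappa&\le2|U|+\#\{j:u_j\notin U,\ v_j\notin U\}\\
&=\sum_w\min\{S(w),2\}-\#\{j:u_j\notin U,\ v_j\in U\}.
\end{align*}
The last term counts every $j\in I$ with $u_j\notin U$. Suppose that $j\in I$ and $u_j\in U$. Since $S(u_j)\le2$, we have $u_j=v_i$ for some $i\in I$. This vertex is the square at least twice after step $i$, and at most twice in all. Hence $i<j$ and $A_{ij}$ holds. So there are at most $J$ such steps $j$.
\end{proof}

Put $\alpha=(1+T)e^{-T}$ and
\[
g(s)=\int_0^s\pi_2(\sigma)\,d\sigma=s-2+(2+s)e^{-s}.
\]

\begin{claim}\label{claim:means}
$\ex|I|=(\alpha g(T)+o(1))n$ and $\ex J\le\big(\alpha\int_0^Tse^{-s}g(s)\,ds+o(1)\big)n$.
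\end{claim}

\begin{proof}
Write $\lambda_i=T-i/n$. Condition on the first $i$ steps, and take at most three distinct vertices determined by them. The numbers of later squares at these vertices do not depend on the strategy. Up to an error of $o(1)$ in total variation, they are independent Poisson variables of mean $\lambda_i$.

Each step is light with probability $\alpha+o(1)$. Applying the above to $u_i$ and $v_i$, we get $\pr(i\in I)=\alpha\pi_2(\lambda_i)+o(1)$. Summing over $i$ gives the first statement.

Now let $i<j$. Given the first $i$ steps, the event $u_j=v_i$ has probability $1/n$ and is independent of the other later squares. Hence
\[
\pr(A_{ij})=\frac{\alpha\lambda_ie^{-\lambda_i}+o(1)}{n}.
\]
Next, condition on the first $j$ steps, and suppose that $u_j=v_i$. Whether $A_{ij}$ holds now depends only on the numbers of later squares at $u_i$ and $u_j$. If $v_j=u_i$, then it is impossible that $i$ is light and $j$ is spoiled. Otherwise $u_i$, $u_j$ and $v_j$ are distinct, and the Poisson approximation applies. Averaging over the first $j$ steps, we obtain
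\[
\pr(A_{ij}\text{ holds and $j$ is spoiled})\le\pr(A_{ij})\,\pi_2(\lambda_j)+o(1/n).
\]
The sum of the right side over $j>i$ is $\alpha\lambda_ie^{-\lambda_i}g(\lambda_i)+o(1)$. Summing over $i$ gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every vertex $w$, we have $\ex\min\{S(w),2\}=T-g(T)+o(1)$. Moreover, $\alpha=0.62151\ldots$, $g(T)=0.20499\ldots$, and
\[
\int_0^Tse^{-s}g(s)\,ds=\frac34-T^2e^{-T}-\frac{2T^2+6T+3}{4}\,e^{-2T}=0.02719\ldots.
\]
By Claims~\ref{claim:cover} and~\ref{claim:means},
\[
\frac{\ex\kappa}{n}\le1.11001-0.62151\cdot(0.20499-0.02720)+o(1)<0.9996
\]
for large $n$. If $G_N$ has a 2-factor, then $\kappa=n$. By Markov's inequality, this has probability at most $0.9996$. Hence $\tau_\rho({\tt HAM},n)>N$ for all $\rho>0.9996$ and all large $n$, and so $\tham\ge1.315$.
\end{proof}

\end{document}
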